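\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand\Hb{\mathbb H}
\newcommand\bH{\mathbf H}
\newcommand\bV{\mathbf V}
\newcommand\bX{\mathbf X}
\newcommand\bZ{\mathbf Z}
\newcommand\bG{\mathbf G}
\newcommand\bb{\boldsymbol\beta}
\newcommand\bd{\boldsymbol\delta}
\newcommand\tb{\widetilde{\boldsymbol\beta}}
\newcommand\hb{\widehat{\boldsymbol\beta}}
\newcommand\n[1]{\|#1\|}
\newcommand\ps[2]{\langle #1,#2\rangle}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sparsity in infinite dimension: minimax oracle inequalities and exact Lasso rates in multivariate functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
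\maketitle

\begin{abstract}
A real response depends linearly on a few of $p$ covariates, each of which takes its values in a Hilbert space. The oracle inequalities of Roche for the Group-Lasso in this model involve a restricted eigenvalue that vanishes as the dimension grows. She left open the minimax rate, the rate of the Group-Lasso computed without projection, and whether the Group-Lasso is optimal. We answer these three questions. We define a convex estimator and prove oracle inequalities, for fixed and random designs, in which the vanishing eigenvalue is replaced by a measure of the correlation between covariates. The estimator may be built on the principal components of the same sample, with no gap condition on the eigenvalues. For sub-Gaussian designs with non-degenerate correlations, it attains the minimax prediction rate with no logarithmic loss, without knowing the sparsity, the regularities or the covariance operator. We then determine the worst-case rate of the unprojected Group-Lasso, and show that, with or without projection, the Group-Lasso misses the minimax rate by a power of the sample size.
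\end{abstract}

\section{Introduction}

When each individual in a sample is described by many curves, possibly together with vectors and scalars, regression raises two difficulties at once. One has to find the few useful covariates, and one has to decide how finely each of them should be resolved. This paper determines the cost of doing both.

Let $\Hb_1,\dots,\Hb_p$ be separable Hilbert spaces and $\bH=\Hb_1\times\dots\times\Hb_p$. We observe
\begin{equation}\label{model}
Y_i=\sum_{j=1}^p\ps{\beta_j^*}{X_i^j}+\varepsilon_i=\ps{\bb^*}{\bX_i}+\varepsilon_i,\qquad i=1,\dots,n.
\end{equation}
The slope $\bb^*\in\bH$ is unknown. The $\varepsilon_i$ are i.i.d.\ $\mathcal N(0,\sigma^2)$, with $\sigma$ known, and are independent of the design $\bX_1,\dots,\bX_n$, which is fixed or random.

The case $p=1$ is well understood \citep{CJ10,CJ12,BMR16}. If the covariance eigenvalues decrease like $k^{-2\gamma}$, $\gamma>1/2$, and the slope has regularity $b$, the minimax prediction rate is $n^{-2a/(2a+1)}$ with $a=b+\gamma$. \citet{W18} and \citet{HW22} show that regression on empirical principal components can do as well as regression on the true ones.

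For general $p$, \citet{R23} studies the Group-Lasso
\begin{equation}\label{GL}
\hb_{r,\mathbf F}\in\mathop{\arg\min}_{\bb\in\mathbf F}\Big\{\frac1n\sum_{i=1}^n(Y_i-\ps{\bb}{\bX_i})^2+2\sum_{j=1}^p\lambda_j\n{\beta_j}\Big\},
\qquad \lambda_j=r\Big(\frac1n\sum_{i=1}^n\n{X_i^j}^2\Big)^{1/2},
\end{equation}
where $\mathbf F$ is either $\bH$ or a subspace $\bH^{(m)}$ whose dimension $m$ is selected from the data. For $s$ active covariates, the remainder in her oracle inequalities (Theorems 1 and 2) contains
\begin{equation}\label{roche}
\frac{\sigma^2s\log p}{n\,\kappa^{(m)}(s)^2}+\frac{\sigma^2m\log n}{n}.
\end{equation}
The restricted eigenvalue $\kappa^{(m)}(s)$ tends to $0$ as $m$ grows, and $m$ counts the coefficients of all the covariates, active or not. The resulting exponent of $1/n$ is at best $a/(a+\gamma)$. For $\mathbf F=\bH$, her bound has a remainder that depends on the estimator and gives no rate.

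Among later works, \citet{GLH} take the slopes in given reproducing kernel Hilbert spaces. For Gaussian designs satisfying an irrepresentable condition, they prove that a functional elastic net recovers the support, and that a refitted estimator reaches the minimax rate of an oracle who knows the support. \citet{GLD} work under conditions of the same kind. Minimax rates are also known when the high-dimensional part of the model consists of scalar covariates \citep{WZYW}.

The closest results concern sparse additive models. Optimal rates are attained there by penalties tuned to a known regularity \citep{KY10,RWY12,SS13,TZ19}. Adaptation to both sparsity and regularity is obtained by \citet{AL15} on a regular lattice, and by \citet{YZ20} with a multi-resolution Group-Lasso. The latter pays $\log p$ per active covariate, and its random design theory is developed for a basis given in advance. For the Hilbert norm penalty in \eqref{GL}, \citet{KY08} and \citet{STS11} prove upper bounds assuming that $\n{\Gamma_j^{-1/2}\beta_j^*}/\n{\beta_j^*}$ is bounded, where $\Gamma_j$ is the covariance operator of $X^j$. This does not hold uniformly on an ellipsoid.

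We study the following estimator. Fix $N=2^L$. For each $j$, take an orthonormal basis $(\varphi^{(j)}_k)_k$ of $\Hb_j$, which may depend on the design. Let $V_{j,\ell}$ be the span of its first $2^\ell$ elements (all of $\Hb_j$ if $2^\ell>\dim\Hb_j$), and $\bV=\prod_jV_{j,L}$. Let $P_{j,\ell}:V_{j,L}\to V_{j,\ell}$ be an orthogonal projection for the seminorm $\n{f}_n=(n^{-1}\sum_i\ps f{X_i^j}^2)^{1/2}$, with $P_{j,-1}=0$ and $P_{j,L}=I$. Set $[f]_\ell=\n{P_{j,\ell}f-P_{j,\ell-1}f}_n$, so that $\sum_\ell[f]_\ell^2=\n f_n^2$. We define
\begin{gather}
\tb\in\mathop{\arg\min}_{\bb\in\bV}\Big\{\frac1n\sum_{i=1}^n(Y_i-\ps{\bb}{\bX_i})^2+2\lambda\,\Omega(\bb)\Big\},\qquad\lambda=\frac{A\sigma}{\sqrt n},\quad A\ge32,\label{est}\\
\Omega(\bb)=\sum_{j=1}^p\sum_{\ell=0}^L2^{\ell/2}[\beta_j]_\ell+\sum_{k=1}^p\sqrt{\log(ep/k)}\;\n{\beta_{(k)}}_n,\nonumber
\end{gather}
where $\n{\beta_{(1)}}_n\ge\dots\ge\n{\beta_{(p)}}_n$. The dyadic blocks are taken from \citet{YZ20}. The second sum is a group Slope penalty \citep{Slope,GSlope,BLT18}. Each covariate thus pays once for being selected, and separately for its resolution.

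\subsection*{Contribution of the paper}

Theorems~\ref{thm:emp} and~\ref{thm:pred} replace \eqref{roche} by
\[
\frac{\sigma^2}{n\,\phi^2}\Big(\sum_{j\text{ active}}m_j+s\log\frac{ep}s\Big).
\]
Here $m_j$ is the number of coefficients needed for the $j$-th covariate. The constant $\phi$, discussed in Section~\ref{sec:RC}, depends only on the correlations between different covariates.

Theorem~\ref{thm:pred} is the main result. It bounds the theoretical prediction error and allows the bases to be the empirical principal components of the same sample. The benchmark is then the oracle who knows the true eigenbases. Theorem~\ref{thm:minimax} shows that the bound is the minimax rate, for spectra and ellipsoids that may differ between covariates and need not be polynomial. In the polynomial case this rate is
\begin{equation}\label{minimaxpoly}
s\,n^{-2a/(2a+1)}+\frac{s\log(ep/s)}n .
\end{equation}

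In Section~\ref{sec:GL} we show that, for $r\ge5\sigma\sqrt{\log(np)/n}$, the worst-case error of the unprojected Group-Lasso has the exact order
\[
s\big(r^{2a/(a+\gamma)}+n^{-1}r^{-1/(2\gamma)}\big).
\]
No projection removes the first term. The gap between the exponents $a/(a+\gamma)$ and $2a/(2a+1)$ therefore comes from the criterion \eqref{GL} itself.

\subsection*{Notations}

We identify $\Hb_j$ with a subspace of $\bH$ and write $J(\bb)=\{j:\beta_j\ne0\}$. The empirical and theoretical covariance operators are $\widehat\Gamma\mathbf f=n^{-1}\sum_i\ps{\mathbf f}{\bX_i}\bX_i$ and $\Gamma=\E\widehat\Gamma$, with diagonal blocks $\widehat\Gamma_j$ and $\Gamma_j$. For $\rho\ge0$ we set
\[
\n{\mathbf f}_n^2=\ps{\widehat\Gamma\mathbf f}{\mathbf f},\qquad \n{\mathbf f}_\Gamma^2=\ps{\Gamma\mathbf f}{\mathbf f},\qquad\n{\mathbf f}_{\Gamma+\rho}^2=\n{\mathbf f}_\Gamma^2+\rho\n{\mathbf f}^2,\qquad \bZ=\frac1n\sum_{i=1}^n\varepsilon_i\bX_i .
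\]
The larger of the two prediction errors is $\mathcal L(\bb)=\max\{\n{\bb-\bb^*}_n^2,\n{\bb-\bb^*}_\Gamma^2\}$.

Let $\omega_k=\sqrt{\log(ep/k)}$. For $t\in\mathbb R_+^p$ with non-increasing rearrangement $(t_{(k)})$, let $|t|_*=\sum_k\omega_kt_{(k)}$. This is the maximum of $\sum_j\omega_{\pi(j)}t_j$ over all permutations $\pi$. We write $|\bd|_{2,n}$ and $|\bd|_{*,n}$ for the Euclidean norm and the norm $|\cdot|_*$ of $(\n{\delta_j}_n)_{j\le p}$, and define $|\bd|_{2,\Gamma}$ and $|\bd|_{*,\Gamma}$ likewise. For a non-empty $J\subseteq\{1,\dots,p\}$ and positive integers $\mathbf m=(m_j)_{j\in J}$,
\[
D(J,\mathbf m)=\sum_{j\in J}m_j+|J|\log(ep/|J|)\ \ge\ \log(ep).
\]
Finally, $\n\xi_{\psi_q}=\inf\{t>0:\E\exp(|\xi/t|^q)\le2\}$ for $q=1,2$.

\section{Discussion on the restricted correlation condition}\label{sec:RC}

\subsection{From eigenvalues to correlations}

By Lemma 1 of \citet{R23}, $\n\bd_n$ cannot dominate the Hilbert norms $\n{\delta_j}$ in infinite dimension. The obstruction is already present for $p=1$, where there is nothing to select. We therefore compare $\n\bd_n$ with the prediction norms of the coordinates, as is customary for additive models \citep{KY10,YZ20}. For $t\ge\log(ep)$, let
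\begin{align*}
\widehat\phi(t)&=\inf\Big\{\frac{\n\bd_n}{|\bd|_{2,n}}:\ \bd\in\bV,\ 0<\Omega(\bd)\le\sqrt t\,|\bd|_{2,n}\Big\},\\
\phi(t)&=\inf\Big\{\frac{\n\bd_\Gamma}{|\bd|_{2,\Gamma}}:\ \bd\in\bH,\ 0<|\bd|_{*,\Gamma}\le\sqrt t\,|\bd|_{2,\Gamma}\Big\}.
\end{align*}
The function $\phi$ is non-increasing. We denote by $\phi_-$ the infimum of $\n\bd_\Gamma/|\bd|_{2,\Gamma}$ over $\bH$, and by $\phi_+$ its supremum. Taking $\bd$ with one non-zero coordinate shows that $\phi_-\le\phi(t)\le1\le\phi_+$.

\subsection{Behavior of $\phi$ in some examples}

\paragraph{Example 1: scalar covariates.} If all $\Hb_j=\mathbb R$, then $\phi$ is the weighted restricted eigenvalue of \citet{BLT18}, applied to the correlation matrix.

\paragraph{Example 2: uncorrelated curves.} If $X^1,\dots,X^p$ are uncorrelated, then $\phi\equiv1$ whatever their spectra. In the same situation, $\kappa^{(m)}(s)^2$ is at most the $m$-th eigenvalue of $\Gamma$.

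\paragraph{Example 3: correlated curves.} Suppose that principal scores of different ranks are uncorrelated, and let $R_k$ be the correlation matrix of the $p$ scores of rank $k$. Then $\phi_-^2=\inf_k\lambda_{\min}(R_k)$. For a common correlation $\theta\in[0,1)$ we get $\phi_-^2\ge1-\theta$, whereas $\phi_+^2\ge\theta p$. None of our upper bounds involves $\phi_+$.

\section{Sharp sparsity oracle inequality for the empirical error}

In this section the design and the bases are arbitrary, and $1/0=+\infty$.

\begin{theorem}\label{thm:emp}
Let $x>0$. Conditionally on the design, the following holds with probability at least $1-e^{-x}$. For all $J\neq\emptyset$, all $(L_j)_{j\in J}\in\{0,\dots,L\}^J$ and all $\bb\in\bV$ with $J(\bb)\subseteq J$,
\[
\n{\tb-\bb^*}_n^2\le\n{\bb-\bb^*}_n^2+\frac{32A^2\sigma^2D}{n\,\widehat\phi(64D)^2}+\frac{4\sigma^2x}n+4\lambda\,\Theta(\bb),
\]
where $D=D(J,(2^{L_j})_{j\in J})$ and $\Theta(\bb)=\sum_{j\in J}\sum_{\ell>L_j}2^{\ell/2}[\beta_j]_\ell$.
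\end{theorem}

The term $\Theta(\bb)$ vanishes when $\beta_j\in V_{j,L_j}$ for all $j\in J$. Compared with Theorem 1 of \citet{R23}, the leading constant is exactly $1$, there is no factor $\log n$, and only active covariates contribute to the dimension. Compared with Theorem 1 of \citet{YZ20}, the price of selecting a covariate is $\log(ep/|J|)$ instead of $\log p$. The proof, in Section~\ref{pf:emp}, follows the scheme of \citet{BLT18}.

\section{Oracle inequality for the theoretical prediction error}

\subsection{Assumptions and definitions}

From now on the $\bX_i$ are i.i.d.\ and centered, and $\E\n{\bX_1}^2<\infty$. We suppose that each $\Gamma_j$ is injective, which amounts to replacing $\Hb_j$ by the closure of the range of $\Gamma_j$.

\medskip\noindent$(H_{SG})$ There is $K>0$ such that $\n{\ps{\mathbf f}{\bX_1}}_{\psi_2}\le K\n{\mathbf f}_\Gamma$ for all $\mathbf f\in\bH$.

\medskip\noindent$(H_{Dec})$ There is $\nu\ge1$ and, for each $j$, a deterministic orthonormal basis $(e_k^{(j)})_k$ of $\Hb_j$ and a non-increasing sequence $(v_k^{(j)})_{k\ge1}$, equal to $0$ for $k>\dim\Hb_j$, such that
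\[
\n f_\Gamma^2\le\sum_kv_k^{(j)}\ps f{e_k^{(j)}}^2\quad(f\in\Hb_j),\qquad\qquad\sum_{k\ge m}v_k^{(j)}\le\nu\,m\,v_m^{(j)}\quad(m\ge1).
\]

Gaussian designs satisfy $(H_{SG})$ with $K=2$. The last condition holds for $v_k\asymp k^{-2\gamma}$ with $\gamma>1/2$, for $v_k\asymp\exp(-k^\theta)$ with $\theta>0$, and whenever $\dim\Hb_j\le\nu$. Repeated eigenvalues are allowed. We consider two choices of bases in \eqref{est}.
\begin{description}
\item[(F)] The bases of $(H_{Dec})$ are known, and $\varphi_k^{(j)}=e_k^{(j)}$.
\item[(PCA)] The pairs $(v_k^{(j)},e_k^{(j)})$ are the unknown eigenelements of $\Gamma_j$, and $(\varphi_k^{(j)})_k$ is an eigenbasis of $\widehat\Gamma_j$, ordered by non-increasing eigenvalues.
\end{description}
We denote by $\Pi_m\beta_j$ the orthogonal projection of $\beta_j$ onto $\operatorname{span}\{e_k^{(j)}:k\le m\}$. Unless stated otherwise, $c,c_0,C$ are positive constants depending only on $K$, $\nu$ and $A$, and $c,C$ may change from line to line.

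\subsection{Sparsity oracle inequality}

The norms $\n\cdot_n$ and $\n\cdot_\Gamma$ are not equivalent on $\bV$, whose dimension may far exceed $n$ and which is random in case (PCA). The next inequality serves as a substitute.

\begin{proposition}\label{prop:norm}
Assume $(H_{SG})$ and $(H_{Dec})$, in case (F) or (PCA). If $N\le c_0n$ and $\log p\le c_0n$, then with probability at least $1-Ce^{-cn}$,
\begin{gather}
\tfrac12\n f_n\le\n f_\Gamma\le2\n f_n\qquad\text{for all $j$ and all }f\in V_{j,L},\label{block}\\
\n\bd_\Gamma\le\max\big\{2\n\bd_n,\ C\,\Omega(\bd)/\sqrt n\big\}\qquad\text{for all }\bd\in\bV.\label{global}
\end{gather}
\end{proposition}

\begin{theorem}\label{thm:pred}
Assume $(H_{SG})$ and $(H_{Dec})$, in case (F) or (PCA), and let $N\le c_0n$. Fix $J\neq\emptyset$, $\mathbf m$, and $\bb\in\bH$ with $J(\bb)\subseteq J$. Put $D=D(J,\mathbf m)$ and $\phi=\phi(10^5\nu D)$, and suppose that $D\le c_0\min\{N,n\phi^2\}$. Then, for all $x>0$, with probability at least $1-3e^{-x}-Ce^{-cn}$,
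\[
\mathcal L(\tb)\le C\,\Delta\,(1+\Delta/\sigma^2),
\]
where
\[
\Delta=\n{\bb-\bb^*}_\Gamma^2+\sum_{j\in J}v_{m_j}^{(j)}\n{\beta_j-\Pi_{m_j}\beta_j}^2+\frac{\sigma^2}n\Big(\frac D{\phi^2}+x\Big)+\frac xn\sum_{j\in J}m_j\n{\beta_j}_\Gamma^2 .
\]
In case (F) the last sum can be omitted.
\end{theorem}

The proofs are in Sections~\ref{pf:norm} and~\ref{pf:pred}. Since $\Delta$ is deterministic, it can be optimized over the admissible triples $(J,\mathbf m,\bb)$. The slope $\bb^*$ need not be sparse, and no lower bound is imposed on its non-zero coordinates. The last sum in $\Delta$ is the price of estimating the $p$ eigenbases. For fixed $x$ it is at most of order $\sigma^2D/n$, as soon as the signal-to-noise ratio of each covariate is bounded.

One may take for $N$ the largest power of $2$ below $c_0n$. The sample size condition then reads $D\lesssim n\phi^2$, with no logarithmic factor. The choice $N\asymp n/\log n$ is admissible for large $n$ and requires no knowledge of $K$ or $\nu$.

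\subsection{Minimax convergence rates}

For each $j$, let $(\mathfrak b_k^{(j)})_{k\ge1}$ be positive and non-decreasing. For $1\le s\le p$, define
\begin{gather*}
\mathcal E(s)=\Big\{\bb\in\bH:\ |J(\bb)|\le s,\ \ \sum_k\mathfrak b_k^{(j)}\ps{\beta_j}{e_k^{(j)}}^2\le1\text{ for all }j\Big\},\\
m_j^*=\min\Big\{m\ge1:\frac{v_m^{(j)}}{\mathfrak b_m^{(j)}}\le\frac{\sigma^2m}n\Big\},\qquad D^*=\max_{|J|=s}\sum_{j\in J}m_j^*+s\log\frac{ep}s .
\end{gather*}

\begin{theorem}\label{thm:minimax}
(i) Assume $(H_{SG})$ and $(H_{Dec})$, in case (F) or (PCA). Suppose that $N\le c_0n$, that $D^*\le c_0\min\{N,n\phi^2\}$ with $\phi=\phi(10^5\nu D^*)$, and that $v_1^{(j)}/\mathfrak b_1^{(j)}\le R^2\sigma^2$ for all $j$. Then, for $1\le x\le n/D^*$,
\[
\sup_{\bb^*\in\mathcal E(s)}\Pb\Big(\mathcal L(\tb)>C(1+R^2)^2\,(\phi^{-2}+x)\,\frac{\sigma^2D^*}n\Big)\le3e^{-x}+Ce^{-cn}.
\]
(ii) Suppose that the $(v_k^{(j)},e_k^{(j)})$ are the eigenelements of $\Gamma_j$, and that $v_1^{(j)}/\mathfrak b_1^{(j)}\ge\sigma^2\log(ep/s)/n$ for all $j$. Then, for a universal $c>0$ and every estimator $\hb$,
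\[
\sup_{\bb^*\in\mathcal E(s)}\Pb\Big(\n{\hb-\bb^*}_\Gamma^2\ge c\,\frac{\phi_-^2}{\phi_+^2}\,\frac{\sigma^2D^*}n\Big)\ge\frac14 .
\]
\end{theorem}

The minimax rate is thus $\sigma^2D^*/n$. The lower bound, a standard application of Fano's lemma \citep[compare][]{RWY12}, holds even for estimators that know $s$, $\mathfrak b$ and $\Gamma$. In case (PCA), $\tb$ uses none of them.

If $v_k^{(j)}\asymp k^{-2\gamma}$ and $\mathfrak b_k^{(j)}\asymp k^{2b}$, then $m_j^*\asymp n^{1/(2a+1)}$ and we obtain \eqref{minimaxpoly}. For a scalar covariate $m_j^*\le2$, and for $v_k^{(j)}\asymp e^{-k^2}$ we have $m_j^*\lesssim\sqrt{\log n}$. It is in such cases that the distinction between $\log(ep/s)$ and $\log p$ affects the rate.

We now compare with Corollary 1 of \citet{R23}, on her own class. There, the weights $k^{2b}$ and $k^{-2\gamma}$ refer to a single basis of $\bH$, each element of which has one non-zero coordinate. Her bound is
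\[
\Big(\frac{s\log(np)+\log^2n}n\Big)^{a/(a+\gamma(s))},
\]
where $\kappa^{(m)}(s)^2\asymp m^{-2\gamma(s)}$, which forces $\gamma(s)\ge\gamma$.\footnote{The condition is printed there without the square. This reading is the one that matches her choice of $m^*$ and her rate.} Distribute this basis among the covariates, keeping its order. For $\gamma>1/2$ we are then in case (F). Apply Theorem~\ref{thm:pred} to the projection $\bb$ of $\bb^*$ on the first $m\asymp n^{1/(2a+1)}$ basis elements, so that $\sum_jm_j\le m+s$. If $\phi$ is bounded below, the error of $\tb$ is of order at most
\[
n^{-2a/(2a+1)}+s\log(ep/s)/n .
\]
For Brownian covariates ($\gamma=1$) and $b=1$, the exponent improves from $2/3$ to $4/5$.

\section{Exact convergence rates of the Group-Lasso}\label{sec:GL}

We return to \eqref{GL}. Let $n\ge3$, $y=\log(np)$, $\tau_j=\tr\Gamma_j$ and $d_j(\rho)=\tr\big(\Gamma_j(\Gamma_j+\rho)^{-1}\big)$. The next bound says that, on each active covariate, the unprojected estimator does as well as a ridge estimator whose parameter is inversely proportional to $\n{\beta_j^*}$.

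\begin{proposition}\label{prop:GL}
Assume $(H_{SG})$, $\bb^*\ne0$ and $r\ge5\sigma\sqrt{y/n}$. Put $\rho_j=r\sqrt{\tau_j}/\n{\beta_j^*}$ for $j\in J(\bb^*)$, and
\[
U=\sum_{j\in J(\bb^*)}\Big\{\rho_j^2\n{(\Gamma_j+\rho_j)^{-1/2}\beta_j^*}^2+\frac{\sigma^2}n\big(d_j(\rho_j)+y\big)\Big\}.
\]
There are $c,C$, depending only on $K$, such that if $U\le c\sigma^2\phi_-^2$, then with probability at least $1-C/n$,
\[
\mathcal L(\hb_{r,\bH})\le\frac{CU}{\phi_-^2}\qquad\text{and}\qquad\Big|\n{\hb_{r,\bH}-\bb^*}_n-\n{\hb_{r,\bH}-\bb^*}_\Gamma\Big|\le\frac{CU}{\sigma\phi_-^2}.
\]
\end{proposition}

In the next theorem, $\mathcal E(s)$ is defined with the eigenbases and $\mathfrak b_k^{(j)}=k^{2b}$, $b>0$. The constants depend only on $b$, $\gamma$, $\sigma$ and the constants implicit in $\asymp$.

\begin{theorem}\label{thm:GL}
Let $X^1,\dots,X^p$ be independent and Gaussian, with eigenvalues $v_k^{(j)}\asymp k^{-2\gamma}$ uniformly in $j$, where $\gamma>1/2$. Put $a=b+\gamma$ and
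\[
\Psi(r)=s\big(r^{2a/(a+\gamma)}+n^{-1}r^{-1/(2\gamma)}\big).
\]
Each of the following bounds holds with probability at least $1-C/n$.
\begin{itemize}
\item[(i)] Let $r\ge5\sigma\sqrt{y/n}$ and $\Psi(r)\le c$. Then $\n{\hb_{r,\bH}-\bb^*}_\Gamma^2\le C\Psi(r)$ for each $\bb^*\in\mathcal E(s)$, and $\n{\hb_{r,\bH}-\bb^*}_\Gamma^2\ge c\Psi(r)$ for some $\bb^*\in\mathcal E(s)$.
\item[(ii)] For the same $r$ and some $\bb^*\in\mathcal E(s)$, we have $\n{\hb_{r,\mathbf F}-\bb^*}_\Gamma^2\ge c\,s\,r^{2a/(a+\gamma)}$ simultaneously for all closed subspaces $\mathbf F$ of $\bH$.
\item[(iii)] Let $p\ge n$, $\log p\le n^{1/(2a+2\gamma)}$ and $s\,n^{-a/(a+\gamma)}\le c$. For some $\bb^*\in\mathcal E(s)$, we have $\mathcal L(\hb_{r,\mathbf F})\ge c\,s\,n^{-a/(a+\gamma)}$ simultaneously for all $r>0$ and all products $\mathbf F=\prod_jF_j$ of closed subspaces with $e_1^{(j)}\in F_j$.
\end{itemize}
\end{theorem}

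The proofs are in Sections~\ref{pf:GLup} and~\ref{pf:GL}. The upper bound in (i) uses neither independence nor Gaussianity, but only $(H_{SG})$ and a lower bound on $\phi_-$.

With the value $r\asymp\sqrt{y/n}$ used by \citet{R23}, and $p$ polynomial in $n$, the unprojected estimator has exponent $\min\{a/(a+\gamma),\,1-1/(4\gamma)\}$. Minimizing $\Psi$ over $r\ge5\sigma\sqrt{y/n}$ gives the exponent
\[
\min\Big\{\frac a{a+\gamma},\ \frac{4a\gamma}{4a\gamma+a+\gamma}\Big\}\ <\ \frac{2a}{2a+1}.
\]
By (ii), no rule for selecting the dimension improves on $a/(a+\gamma)$. By (iii), when $p\ge n$, even choosing $r$ and the dimensions with knowledge of $\bb^*$ cannot make both prediction errors optimal. The estimator $\tb$ does make both optimal in this regime.

\section{Computing the estimator}

Orthonormalize each family $(\varphi_k^{(j)})_{k\le N}$ for $\n\cdot_n$, discarding null vectors. In case (PCA) this amounts to standardizing the scores. Both $[\beta_j]_\ell$ and $\n{\beta_j}_n$ then become Euclidean norms of blocks of coordinates. Hence \eqref{est} is a coercive convex problem in at most $pN$ variables. With $\omega_{p+1}=0$,
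\[
|t|_*=\sum_{k=1}^p(\omega_k-\omega_{k+1})\min_{u\in\mathbb R}\Big\{ku+\sum_{j=1}^p(t_j-u)_+\Big\}.
\]
So $\tb$ is the solution of a single second-order cone program of polynomial size.

\section*{Concluding remarks}

\paragraph{Discussion on the assumptions.} Our assumptions are not implied by those of \citet{R23}. Condition $(H_{SG})$ bears on all linear forms of $\bX_1$, whereas her moment conditions bear on its coordinates and its norm. The constant $\phi$ involves all resolutions, so it may vanish although each $\kappa^{(m)}(s)$ is positive. This can occur when the covariates are restrictions of one curve to adjacent intervals. Theorem~\ref{thm:emp} still applies to such designs, but their minimax rate is not determined here. Theorem~\ref{thm:GL} shows that the gain in rate does not come from the change of assumptions, since independent Gaussian covariates satisfy both sets.

\paragraph{Open questions.} We have not treated unknown $\sigma$ or discretely observed curves. The value $A=32$ is an artefact of the proof, and we have made no numerical study of its calibration.

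\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:emp}}\label{pf:emp}

\emph{The noise.} Condition on the design, and let $\bG=\sqrt n\,\bZ/\sigma$, which is Gaussian with covariance $\widehat\Gamma$. Apply Lemma~\ref{lem:width} with $|f|_{j,\ell}=\n f_n$ on $V_{j,\ell}$ and $+\infty$ elsewhere. We may take $w_0=1$, because $\dim V_{j,\ell}\le2^\ell$. The decomposition
\begin{equation}\label{canon}
\delta_j=\sum_{\ell=0}^L(P_{j,\ell}-P_{j,\ell-1})\delta_j
\end{equation}
shows that $\mathcal M\le\Omega$ on $\bV$. Since $\Pb(S\le4)\ge1/2$, the variable
\[
F=\sup\{\ps\bG\bd-16\,\Omega(\bd):\ \bd\in\bV,\ \n\bd_n\le1\}
\]
vanishes with probability at least $1/2$. It is a $1$-Lipschitz function of $(\varepsilon_i/\sigma)_{i\le n}$. By Proposition~\ref{prop:gauss}, $F\le\sqrt{2x}$ on an event $\mathcal A$ of probability at least $1-e^{-x}$. On $\mathcal A$, by homogeneity, for all $\bd\in\bV$,
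\begin{equation}\label{noise}
2\ps\bZ\bd\le\lambda\Omega(\bd)+2\sigma\sqrt{2x/n}\,\n\bd_n\le\lambda\Omega(\bd)+\tfrac12\n\bd_n^2+4\sigma^2x/n .
\end{equation}

\emph{The penalty.} Let $s=|J|$. We claim that, for all $\bd\in\bV$,
\begin{equation}\label{cone}
\Omega(\bb)-\Omega(\bb+\bd)+\Omega(\bd)\le4\sqrt D\,|\bd|_{2,n}+2\Theta(\bb).
\end{equation}
We have $[\beta_j]_\ell-[\beta_j+\delta_j]_\ell+[\delta_j]_\ell\le2\min\{[\delta_j]_\ell,[\beta_j]_\ell\}$. Use the first bound when $j\in J$ and $\ell\le L_j$, and the second otherwise. By the Cauchy--Schwarz inequality, the dyadic part of $\Omega$ contributes at most $2(2\sum_{j\in J}2^{L_j})^{1/2}|\bd|_{2,n}+2\Theta(\bb)$.

For the sorted part, put $t_j=\n{\delta_j}_n$. Let $\pi$ rank first the indices of $J$, by decreasing $\n{\beta_j}_n$, and then the other indices, by decreasing $t_j$. If $\pi(j)=k>s$, then $t_j\ge t_{(k)}$. Hence
\[
|\bb+\bd|_{*,n}\ge\sum_j\omega_{\pi(j)}\n{\beta_j+\delta_j}_n\ge|\bb|_{*,n}-\sum_{k\le s}\omega_kt_{(k)}+\sum_{k>s}\omega_kt_{(k)} .
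\]
This part therefore contributes at most $2\sum_{k\le s}\omega_kt_{(k)}$. Since $s!\ge(s/e)^s$, we have $\sum_{k\le s}\omega_k^2\le2s\log(ep/s)$, and the contribution is at most $2(2s\log(ep/s))^{1/2}|\bd|_{2,n}$. Adding the two parts gives \eqref{cone}.

\emph{Conclusion.} Let $\bd=\tb-\bb$. The first-order condition at $\tb$ and the convexity of $\Omega$ give
\[
\n{\tb-\bb^*}_n^2+\n\bd_n^2-\n{\bb-\bb^*}_n^2=2\ps{\widehat\Gamma(\tb-\bb^*)}\bd\le2\ps\bZ\bd+2\lambda\big(\Omega(\bb)-\Omega(\tb)\big).
\]
Put $B=\n{\bb-\bb^*}_n^2+4\lambda\Theta(\bb)+4\sigma^2x/n$. By \eqref{noise} and \eqref{cone}, on $\mathcal A$ and for all choices of $J$, $(L_j)$ and $\bb$,
\begin{equation}\label{key}
\n{\tb-\bb^*}_n^2+\tfrac12\n\bd_n^2+\lambda\Omega(\bd)\le B+8\lambda\sqrt D\,|\bd|_{2,n}.
\end{equation}
If $\Omega(\bd)\ge8\sqrt D\,|\bd|_{2,n}$, the error is at most $B$. Otherwise, by the definition of $\widehat\phi$, the last term of \eqref{key} is at most $\frac12\n\bd_n^2+32\lambda^2D/\widehat\phi(64D)^2$.\qed

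\subsection{Proof of Proposition~\ref{prop:norm}}\label{pf:norm}

We work on the event $\mathcal B$ of Lemma~\ref{lem:pca}. Part (a) of that lemma gives \eqref{block}.

Let $\mathcal M$ be the functional of Lemma~\ref{lem:width} built from the gauges \eqref{gauge}. It is deterministic, even in case (PCA). By \eqref{canon} and Lemma~\ref{lem:pca}(a), $\mathcal M\le2\Omega$ on $\bV$.

For $u>0$, let $\mathcal T=\{\bd\in\bH:\n\bd_\Gamma\le1,\ \mathcal M(\bd)\le u\}$. Lemma~\ref{lem:width} and \eqref{w0} give $w(\mathcal T)\le Cu$. By Proposition~\ref{prop:dev}, with probability at least $1-e^{-u^2}$, we have $|\n\bd_n-\n\bd_\Gamma|\le C_1u/\sqrt n$ on $\mathcal T$. Take $u=\sqrt n/(2C_1)$ and let $\bd\in\bV$. Either $\n\bd_\Gamma\le\mathcal M(\bd)/u\le4C_1\Omega(\bd)/\sqrt n$, or $\bd/\n\bd_\Gamma\in\mathcal T$ and then $\n\bd_\Gamma\le2\n\bd_n$.\qed

\subsection{Proof of Theorem~\ref{thm:pred}}\label{pf:pred}

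\emph{Step 1: a consequence of $(H_{Dec})$.} Drop the index $j$ and put $r_m=\sum_{k\ge m}v_k$. Then $r_{m+1}\le(1-1/(\nu m))r_m$, so $r_{m'}\le(m/m')^{1/\nu}r_m$ for $m'\ge m$. For $M\ge2m$ we use $Mv_M\le2r_{\lceil M/2\rceil}$, and for $m\le M<2m$ we use $v_M\le v_m$. In both cases,
\begin{equation}\label{decay}
Mv_M\le4\nu\,(m/M)^{1/\nu}\,m\,v_m .
\end{equation}
Let $L_j$ be the smallest integer with $2^{L_j}\ge12\nu m_j$. If $c_0\le1/(12\nu)$, then $L_j\le L$. Moreover $D':=D(J,(2^{L_j})_j)\le24\nu D$. By \eqref{decay}, $v^{(j)}_{2^\ell}\le v^{(j)}_{m_j}/3$ for $\ell\ge L_j$, and
\begin{equation}\label{geom}
\sum_{\ell\ge L_j}\big(2^\ell v^{(j)}_{2^\ell}\big)^q\le C\big(m_jv^{(j)}_{m_j}\big)^q\qquad\text{for }q\in\{1/2,1\}.
\end{equation}
Since $\log p\le D\le c_0n$, we may work on $\mathcal A\cap\mathcal B$ and assume \eqref{block} and \eqref{global}.

\emph{Step 2: approximation of $\bb$.} Let $Q_{j,\ell}$ be the orthogonal projector of $\Hb_j$ onto $V_{j,\ell}^\perp$. Put $h_j=\beta_j-\Pi_{m_j}\beta_j$ and
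\[
\alpha_{j,\ell}=\n{Q_{j,\ell}\beta_j}_n+\n{Q_{j,\ell}\beta_j}_\Gamma,\qquad T=\sum_{j\in J}\sum_{\ell=L_j}^L2^{\ell/2}\alpha_{j,\ell}.
\]
If $v^{(j)}_{m_j}=0$, then $Q_{j,\ell}=0$ for $\ell\ge L_j$, so such indices do not contribute to $T$.

By Proposition~\ref{prop:dev}, a deterministic $\mathbf f$ satisfies $\n{\mathbf f}_n\le2\n{\mathbf f}_\Gamma$ with probability at least $1-e^{-cn}$. We apply this to $\bb-\bb^*$ and, in case (F), to the at most $n^2$ vectors $Q_{j,\ell}\beta_j=Q_{j,\ell}h_j$. In case (F) this gives $\alpha_{j,\ell}\le3(v^{(j)}_{2^\ell})^{1/2}\n{h_j}$. In case (PCA), parts (b) and (c) of Lemma~\ref{lem:pca} give
\[
\alpha_{j,\ell}\le4\big(v^{(j)}_{2^\ell}\big)^{1/2}\n{h_j}+68\,\eta_{j,\ell}\,\frac{v^{(j)}_{2^\ell}}{v^{(j)}_{m_j}}\,\n{\beta_j}_\Gamma .
\]
Recall that $\n{\eta_{j,\ell}}_{\psi_2}\le C\sqrt{2^\ell/n}$. By the triangle inequality and \eqref{geom}, the total contribution to $T$ of the terms in $\eta_{j,\ell}$ has $\psi_2$-norm at most $Cn^{-1/2}\sum_{j\in J}m_j\n{\beta_j}_\Gamma$. Hence, outside a further event of probability $2e^{-x}$,
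\[
T\le C\sum_{j\in J}\big(m_jv^{(j)}_{m_j}\big)^{1/2}\n{h_j}+C\sqrt{\frac xn}\,\sum_{j\in J}m_j\n{\beta_j}_\Gamma,
\]
where the second sum is absent in case (F). The Cauchy--Schwarz inequality gives $T^2/D\le C\Delta$.

Define $\bar\bb\in\bV$ by $\bar\beta_j=\beta_j-Q_{j,L}\beta_j$. Then
\[
\n{\bar\bb-\bb}_n+\n{\bar\bb-\bb}_\Gamma\le\sum_{j\in J}\alpha_{j,L}\le T/\sqrt N\le T/\sqrt D,
\]
so $\mathcal L(\bar\bb)\le C\Delta$. For $\ell>L_j$, $[\bar\beta_j]_\ell$ is at most the $\n\cdot_n$-distance from $\bar\beta_j$ to $V_{j,\ell-1}$, hence at most $\alpha_{j,\ell-1}+\alpha_{j,L}$. Summing gives $\Theta(\bar\bb)\le5T$. Finally, $2\lambda T\le A(\sigma^2D/n+T^2/D)$ and $\phi\le1$. Therefore the quantity $B$ associated with $\bar\bb$ in \eqref{key} satisfies $B\le C\Delta$.

\emph{Step 3: conclusion.} Apply \eqref{key} to $\bar\bb$, with $D'$ in place of $D$ and $\bd=\tb-\bar\bb$.

Suppose first that $\Omega(\bd)\le16\sqrt{D'}\,|\bd|_{2,n}$. By \eqref{block}, $|\bd|_{*,\Gamma}\le64\sqrt{D'}\,|\bd|_{2,\Gamma}$. As $64^2D'\le10^5\nu D$, we get $|\bd|_{2,n}\le2|\bd|_{2,\Gamma}\le2\n\bd_\Gamma/\phi$. The second term in \eqref{global} is then at most $C(D/(n\phi^2))^{1/2}\n\bd_\Gamma$, which is at most $\n\bd_\Gamma/2$ for $c_0$ small. Hence $\n\bd_\Gamma\le2\n\bd_n$, and \eqref{key} gives
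\[
\n{\tb-\bb^*}_n^2+\tfrac18\n\bd_\Gamma^2\le B+16\lambda\sqrt{D'}\,\n\bd_\Gamma/\phi\le B+\tfrac1{16}\n\bd_\Gamma^2+C\sigma^2D/(n\phi^2).
\]

In the opposite case, \eqref{key} gives $2\n{\tb-\bb^*}_n^2+\n\bd_n^2+\lambda\Omega(\bd)\le2B$. By \eqref{global}, $\n\bd_\Gamma^2\le\max\{8B,CB^2/\sigma^2\}$.

In both cases we conclude with $\n{\tb-\bb^*}_\Gamma\le\n\bd_\Gamma+\n{\bar\bb-\bb^*}_\Gamma$.\qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

(i) Apply Theorem~\ref{thm:pred} with $\bb=\bb^*$, a set $J\supseteq J(\bb^*)$ of size $s$, and $m_j=m_j^*$. We have
\[
v^{(j)}_{m_j}\n{\beta_j^*-\Pi_{m_j}\beta_j^*}^2\le v^{(j)}_{m_j}/\mathfrak b^{(j)}_{m_j}\le\sigma^2m_j/n,\qquad\n{\beta_j^*}_\Gamma^2\le R^2\sigma^2 .
\]
So $\Delta\le2(1+R^2)(\phi^{-2}+x)\sigma^2D^*/n$, and this is at most $C(1+R^2)\sigma^2$.

(ii) The vectors $u_{jk}=e_k^{(j)}/(v_k^{(j)})^{1/2}$ are orthonormal for $|\cdot|_{2,\Gamma}$. Consider $d\ge1$ disjoint groups, each made of $q$ of these vectors. A \emph{word} chooses in each group one of the $64q$ letters $(i/64)u$, with $1\le i\le64$ and $u$ in the group. A Hamming ball of radius $d/2$ contains at most $2^d(64q)^{d/2}$ words. Hence there are $M\ge(16q)^{d/2}\ge4$ words at mutual Hamming distance larger than $d/2$.

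To each of them associate the slope $\bb$ equal to $t$ times the sum of its letters, where $t^2=\sigma^2\log(16q)/(4n\phi_+^2)$. Two such slopes satisfy $\n{\bb-\bb'}_\Gamma^2\ge\phi_-^2t^2d/(2\cdot64^2)$. The Kullback--Leibler divergence of the corresponding law from the law with zero slope is
\[
n\n\bb_\Gamma^2/(2\sigma^2)\le d\log(16q)/8\le(\log M)/4 .
\]
By Fano's lemma, any test between these slopes errs, for one of them, with probability at least $1-1/4-\log2/\log M\ge1/4$. This gives the claimed bound with $d\log(16q)$ in place of $D^*$, provided the slopes lie in $\mathcal E(s)$. We use two configurations.

First take $d=s$, $q=\lfloor p/s\rfloor$ and the vectors $u_{j1}$. The slopes lie in $\mathcal E(s)$ because $t^2\le\sigma^2\log(ep/s)/n$. Moreover $d\log(16q)\ge s\log(ep/s)$.

Next take $q=1$ and the vectors $u_{jk}$ with $j\in J$ and $k<m_j^*$, where $J$ achieves the maximum in $D^*$. (If there is no such vector, the first configuration suffices.) Here $t^2\le\sigma^2/n$, and $v_k^{(j)}/\mathfrak b_k^{(j)}\ge\sigma^2(m_j^*-1)/n$ for these $k$. So the slopes lie in $\mathcal E(s)$. For this value of $d$ we have $D^*\le d+2s\log(ep/s)$, so one of the two configurations gives the result.\qed

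\subsection{Proof of Proposition~\ref{prop:GL}}\label{pf:GLup}

Since $U\le c\sigma^2$, Lemma~\ref{lem:events} applies with $J=J(\bb^*)$, and we work on its event. Write $\hb=\hb_{r,\bH}$ and $\bd=\hb-\bb^*$. Let $U_j$ be the $j$-th term of $U$. The first-order condition gives
\[
\n\bd_n^2\le\sum_{j=1}^p\Big\{\ps{Z_j}{\delta_j}+\lambda_j\big(\n{\beta_j^*}-\n{\widehat\beta_j}\big)\Big\}.
\]
Let $I=\{j\in J:\n{\delta_j}\le8\n{\beta_j^*}\}$. For $j\notin I$, we have $\n{\beta_j^*}-\n{\widehat\beta_j}\le-\frac34\n{\delta_j}$, and $\n{Z_j}\le\lambda_j/2$ by (E2). By (E1), the $j$-th term is then at most $-r\sqrt{\tau_j}\n{\delta_j}/8$. For $j\in I$,
\[
\n{\widehat\beta_j}-\n{\beta_j^*}=\frac{\n{\delta_j}^2+2\ps{\beta_j^*}{\delta_j}}{\n{\widehat\beta_j}+\n{\beta_j^*}}\ge\frac{\n{\delta_j}^2}{10\n{\beta_j^*}}-\frac{2|\ps{\beta_j^*}{\delta_j}|}{\n{\beta_j^*}},
\]
and $\lambda_j/\n{\beta_j^*}\in[\rho_j/2,2\rho_j]$ by (E1). By (E3) and the Cauchy--Schwarz inequality, the $j$-th term is at most $C\sqrt{U_j}\,\n{\delta_j}_{\Gamma+\rho_j}-\rho_j\n{\delta_j}^2/20$. Put
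\[
W^2=\sum_{j\in I}\n{\delta_j}_{\Gamma+\rho_j}^2,\qquad H^2=\sum_{j\in I}\rho_j\n{\delta_j}^2,\qquad\Lambda=r\sum_{j\notin I}\sqrt{\tau_j}\,\n{\delta_j}.
\]
We have shown that $\n\bd_n^2+H^2+\Lambda\le C\sqrt U\,W$. Then (E4) gives
\[
\big|\n\bd_n-\n\bd_\Gamma\big|\le C(\sqrt U\,W+\Lambda)/\sigma\le C\sqrt U\,W/\sigma .
\]
Since $W\le\n\bd_\Gamma/\phi_-+H$, it follows that
\[
W\le C(\sqrt U\,W)^{1/2}/\phi_-+C\sqrt U\,W/(\sigma\phi_-).
\]
For $c$ small the last term is at most $W/2$, so $W\le C\sqrt U/\phi_-^2$. Therefore $\n\bd_n^2\le CU/\phi_-^2$ and $|\n\bd_n-\n\bd_\Gamma|\le CU/(\sigma\phi_-^2)\le C\sqrt U/\phi_-$.\qed

\subsection{Proof of Theorem~\ref{thm:GL}}\label{pf:GL}

Here $\tau_j\asymp1$, $\phi_-=1$, and $d_j(\rho)\le C\rho^{-1/(2\gamma)}$. We may assume that $n$ is large. In (i) and (ii), we have $r\le1$ and $25\sigma^2y/n\le r^2\le r^{2a/(a+\gamma)}\le c$.

\medskip\emph{Upper bound in (i).} If $\bb^*=0$, then $\hb_{r,\bH}=0$ by (E1) and (E2). Otherwise let $j\in J(\bb^*)$ and $k=\lceil r^{-1/(a+\gamma)}\rceil$. Splitting $\beta_j^*$ at the index $k$, and using $\n{\beta_j^*-\Pi_k\beta_j^*}\le\min\{\n{\beta_j^*},k^{-b}\}$, we get
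\[
\rho_j^2\n{(\Gamma_j+\rho_j)^{-1/2}\beta_j^*}^2\le\frac{\rho_j^2\n{\beta_j^*}^2}{v_k^{(j)}}+\rho_j\n{\beta_j^*}k^{-b}\le C(r^2k^{2\gamma}+rk^{-b})\le Cr^{2a/(a+\gamma)}.
\]
Also $\n{\beta_j^*}\le1$, so $\rho_j\ge r\sqrt{\tau_j}$. Thus $U\le C\Psi(r)$, and Proposition~\ref{prop:GL} applies.

\medskip\emph{Proof of (ii).} With the same $k$, take
\begin{equation}\label{rough}
\beta_j^*=\theta k^{-b}e_k^{(j)}\quad(j\le s),\qquad\beta_j^*=0\quad(j>s).
\end{equation}
Choose the constant $\theta\le1$ so that $\n{\Gamma_j\beta_j^*}\le r\sqrt{\tau_j}/10$. Then $\n{\bb^*}_\Gamma^2\asymp s\,r^{2a/(a+\gamma)}$, and $\sigma_Y^2:=\E Y_1^2\le\frac54\sigma^2$ for $c$ small.

By Gaussianity, $X_i^j=Y_i\,\Gamma_j\beta_j^*/\sigma_Y^2+\widetilde X_i^j$, where the $\widetilde X_i^j$ are Gaussian, independent of $(Y_i)_i$, and have covariance at most $\Gamma_j$. With probability at least $1-e^{-cn}$, we have $n^{-1}\sum_iY_i^2\le\frac54\sigma_Y^2$. Apply \eqref{gnorm} conditionally on $(Y_i)_i$, and then (E1). With probability at least $1-C/n$, for all $j$,
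\[
\Big\|\frac1n\sum_iY_iX_i^j\Big\|\le\frac18r\sqrt{\tau_j}+\frac{25}8\sigma\sqrt{y\tau_j/n}\le\frac34r\sqrt{\tau_j}<\lambda_j .
\]
Then $0$ is the unique minimizer of the criterion \eqref{GL} on $\bH$, hence on every subspace. The error equals $\n{\bb^*}_\Gamma^2$.

\medskip\emph{An auxiliary bound.} Let $u_{jk}=e_k^{(j)}/(v_k^{(j)})^{1/2}$, and let $\mathcal S$ be a set of $q\le n$ pairs $(j,k)$. The $n\times q$ matrix with entries $\ps{u_{jk}}{\bX_i}$ is standard Gaussian. Its operator norm has mean at most $\sqrt n+\sqrt q$ \citep[Section 7.3]{V18}, so it is at most $3\sqrt n$ with probability at least $1-e^{-n/2}$. Given the noise, the $\ps\bZ{u_{jk}}$ are i.i.d.\ $\mathcal N(0,n^{-2}\sum_i\varepsilon_i^2)$. Also $\Pb(\chi_q^2\le q/2)\le e^{-q/16}$. Hence, with probability at least $1-3e^{-q/16}$,
\begin{equation}\label{scores}
\sum_{\mathcal S}\ps\bZ{u_{jk}}^2\ge\frac{\sigma^2q}{4n},\qquad\sum_{\mathcal S}\ps{\widehat\Gamma\bd}{u_{jk}}^2\le9\n\bd_n^2\quad\text{for all }\bd\in\bH .
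\end{equation}

\medskip\emph{Lower bound in (i).} By (ii), we may assume that the second term of $\Psi=\Psi(r)$ is the larger one. Let $M=\lceil r^{-1/(2\gamma)}\rceil$. Then $\Psi/2\le sM/n\le2\Psi\le1$. Moreover $r^2\le n^{-1}r^{-1/(2\gamma)}$, so $M\ge n^{1/(4\gamma+1)}$.

Take $\beta_j^*=e_1^{(j)}$ for $j\le s$ and $\beta_j^*=0$ otherwise. Let $\hb=\hb_{r,\bH}$ and $\bd=\hb-\bb^*$. Proposition~\ref{prop:GL} gives $\n\bd_\Gamma^2\le C\Psi$ and $\n\bd_n\le\n\bd_\Gamma+C\Psi$. For $c$ small, the first inequality forces $\n{\widehat\beta_j}\ge\ps{\widehat\beta_j}{e_1^{(j)}}\ge1/2$ for all $j\le s$. For such $j$ and $2\le k\le M+1$, the first-order condition reads
\[
\ps\bZ{u_{jk}}=\ps{\widehat\Gamma\bd}{u_{jk}}+\frac{\lambda_j}{\n{\widehat\beta_j}\,v_k^{(j)}}\,\ps{\Gamma\bd}{u_{jk}} .
\]
The fraction is bounded, because $v_k^{(j)}\ge cr$. The $u_{jk}$ are orthonormal for $\n\cdot_\Gamma$. Thus \eqref{scores}, with $q=sM$, gives
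\[
\tfrac\sigma2\sqrt{\Psi/2}\le3\n\bd_n+C\n\bd_\Gamma\le C'\n\bd_\Gamma+C'\Psi .
\]
When $\Psi$ is small enough, $\n\bd_\Gamma^2\ge c\Psi$ follows.

\medskip\emph{Proof of (iii).} Take $\bb^*$ as in \eqref{rough}, now with $k=\lceil n^{1/(2a+2\gamma)}\rceil$ and a constant $\theta\le1$ to be chosen. The constants below do not depend on $\theta$. Let $\eta=\n{\bb^*}_\Gamma$. Then
\[
\eta^2\asymp\theta^2s\,n^{-a/(a+\gamma)},\qquad\n{\Gamma_j\beta_j^*}\le C\theta/\sqrt n,\qquad sk/n\le C\theta^{-2}k^{1-2\gamma}\eta^2 .
\]
So we may assume that $\eta\le\sigma/6$ and, for $n$ large, that $sk/n\le\eta^2$. We work on the event of Lemma~\ref{lem:events} with $J=\{1,\dots,s\}$ and $\rho_j=\rho=k^{-2\gamma}$, for which $d_j(\rho)+y\le Ck$. We also assume \eqref{scores} for $\mathcal S=\{(j,1):j\le n\}$. These events do not depend on $r$ or $\mathbf F$.

Suppose that $\hb=\hb_{r,\mathbf F}$ satisfies $\mathcal L(\hb)\le\eta^2/4$, and let $\bd=\hb-\bb^*$. Optimality in the direction $u_{j1}$ gives $|\ps{\bZ-\widehat\Gamma\bd}{u_{j1}}|\le\lambda_j\n{u_{j1}}\le Cr$. By \eqref{scores}, $\sigma/2\le3\eta/2+Cr\sqrt n$. Hence $r\ge c/\sqrt n$.

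Let $\mathbf f=(\widehat\beta_1,\dots,\widehat\beta_s,0,\dots,0)\in\mathbf F$ and $\Sigma=n^{-1/2}\sum_{j\le s}\n{f_j}$. By independence, $\n{\mathbf f-\bb^*}_\Gamma\le\eta/2$. Therefore
\[
E:=\sqrt{k/n}\,\sum_{j\le s}\n{f_j}_{\Gamma+\rho}\le\sqrt{sk/n}\,\n{\mathbf f}_\Gamma+k^{1/2-\gamma}\Sigma\le2\eta^2+k^{1/2-\gamma}\Sigma .
\]
Differentiate the criterion at $\hb$ in the direction $\mathbf f$, and use (E1), (E3) and (E4):
\[
c\,\Sigma\le\sum_{j\le s}\lambda_j\n{f_j}=\ps\bZ{\mathbf f}-\ps{\widehat\Gamma\bd}{\mathbf f}\le CE+\tfrac\eta2(2\eta+CE).
\]
As $k^{1/2-\gamma}\to0$, this gives $\Sigma\le C\eta^2$ for $n$ large. But then
\[
\eta^2/2\le\ps{\Gamma\bb^*}{\mathbf f}\le C\theta\,\Sigma\le C'\theta\eta^2,
\]
which is false for $\theta$ small. Hence $\mathcal L(\hb_{r,\mathbf F})>\eta^2/4$ for all $r$ and $\mathbf F$.\qed

\section{Control of empirical processes}

The first lemma serves both for the noise and for the design. By a \emph{gauge} we mean a seminorm on a subspace of $\Hb_j$, extended by $+\infty$. Given gauges $|\cdot|_{j,\ell}$, define
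\[
\mathcal M(\bd)=\inf\Big\{\sum_{j,\ell}2^{\ell/2}|f_{j,\ell}|_{j,\ell}+|t|_*\Big\},\qquad t_j=\max_{0\le\ell\le L}|f_{j,0}+\dots+f_{j,\ell}|_{j,\ell},
\]
where the infimum runs over all decompositions $\delta_j=\sum_{\ell=0}^Lf_{j,\ell}$.

\begin{lemma}\label{lem:width}
Let $\bG$ be a centered Gaussian element of $\bH$, and $\zeta_{j,\ell}=\sup\{\ps{G_j}f:|f|_{j,\ell}\le1\}$. Suppose that $\E\ps{G_j}f^2\le|f|_{j,\ell}^2$ and $\E\zeta_{j,\ell}\le w_02^{\ell/2}$ for all $j$, $\ell$ and $f$. There is a random variable $S\ge1$ with $\E S\le2$ such that
\[
\ps\bG\bd\le2(w_0+3)\sqrt S\,\mathcal M(\bd)\qquad\text{for all }\bd\in\bH .
\]
\end{lemma}

\begin{proof}
Let $\xi_j=\max_\ell\big(\zeta_{j,\ell}-(w_0+2)2^{\ell/2}\big)_+$. By Proposition~\ref{prop:gauss},
\[
\Pb(\xi_j>u)\le\sum_{\ell\ge0}\exp\big(-2^{\ell+1}-u^2/2\big)\le e^{-u^2/2}.
\]
Hence $S=p^{-1}\sum_j\exp(\xi_j^2/4)$ satisfies $\E S\le2$. As in \citet{BLT18}, the inequality $k\exp(\xi_{(k)}^2/4)\le pS$ gives $\xi_{(k)}^2\le4\log(pS/k)\le4S\omega_k^2$.

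Fix a decomposition of $\bd$. Let $\ell_j$ be the largest $\ell\le L$ with $2^{\ell/2}\le\xi_j$, or $-1$ if there is none. Then $\zeta_{j,\ell_j}\le(w_0+3)\xi_j$ if $\ell_j\ge0$, and $\zeta_{j,\ell}\le(w_0+3)2^{\ell/2}$ for $\ell>\ell_j$. Grouping the levels $\ell\le\ell_j$ into one partial sum, we get
\[
\ps{G_j}{\delta_j}\le(w_0+3)\Big(\xi_jt_j+\sum_{\ell>\ell_j}2^{\ell/2}|f_{j,\ell}|_{j,\ell}\Big).
\]
It remains to sum over $j$ and to use $\sum_j\xi_jt_j\le\sum_k\xi_{(k)}t_{(k)}\le2\sqrt S\,|t|_*$.
\end{proof}

For the design we use the deterministic gauges
\begin{equation}\label{gauge}
|f|_{j,\ell}=\begin{cases}\n f_\Gamma\text{ on }V_{j,\ell}\text{ and }+\infty\text{ elsewhere}&\text{in case (F)},\\[2pt]
\big(\n f_\Gamma^2+v^{(j)}_{2^\ell}\n f^2\big)^{1/2}&\text{in case (PCA)}.\end{cases}
\end{equation}
Let $\bG\sim\mathcal N(0,\Gamma)$. In case (F), or if $v^{(j)}_{2^\ell}=0$, we have $\E\zeta_{j,\ell}^2=\dim V_{j,\ell}$. Otherwise $\E\zeta_{j,\ell}^2=\sum_kv_k^{(j)}/(v_k^{(j)}+v^{(j)}_{2^\ell})$. By $(H_{Dec})$, in all cases,
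\begin{equation}\label{w0}
\E\zeta_{j,\ell}\le\sqrt{1+\nu}\;2^{\ell/2}.
\end{equation}
Put $\eta_{j,\ell}=\sup\{|\n f_n-\n f_\Gamma|:|f|_{j,\ell}\le1\}$. Measuring perturbations relative to $\Gamma+\rho$ is a familiar device in ridge and principal component regression \citep{CD07,HW22}.

\begin{lemma}\label{lem:pca}
Under the assumptions of Proposition~\ref{prop:norm}, $\n{\eta_{j,\ell}}_{\psi_2}\le C\sqrt{2^\ell/n}$, and the event $\mathcal B=\{\max_{j,\ell}\eta_{j,\ell}\le1/10\}$ has probability at least $1-e^{-cn}$. On $\mathcal B$ the following hold for all $j$ and $\ell\le L$, with $\rho=v^{(j)}_{2^\ell}$ and $Q$ the orthogonal projector of $\Hb_j$ onto $V_{j,\ell}^\perp$.
\begin{itemize}
\item[(a)] For $f\in V_{j,\ell}$, $\ \frac12\n f_n\le\n f_\Gamma\le|f|_{j,\ell}\le2\n f_n$.
\item[(b)] In case (PCA), for $h\in\Hb_j$, $\ \n{Qh}_n+\n{Qh}_\Gamma\le4\sqrt\rho\,\n{Qh}$.
\item[(c)] In case (PCA), if $g=\Pi_mg$, $v_m^{(j)}>0$ and $\rho\le v_m^{(j)}/3$, then
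\[
\n{Qg}_n+\n{Qg}_\Gamma\le68\,\eta_{j,\ell}\,\big(\rho/v_m^{(j)}\big)\,\n g_\Gamma .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dev} and \eqref{w0}, $\Pb\big(\eta_{j,\ell}>C(2^{\ell/2}+u)/\sqrt n\big)\le e^{-u^2}$. This gives the $\psi_2$ bound. The unit balls of the gauges increase with $\ell$, so $\eta_{j,\ell}\le\eta_{j,L}$. Taking $u$ a small multiple of $\sqrt n$, a union bound over $j$ gives the bound on $\Pb(\mathcal B)$ for $c_0$ small.

In case (F), (a) is immediate. In case (PCA) with $\rho=0$, (a) is immediate too, and $Q=0$. Assume therefore that we are in case (PCA) with $\rho>0$, and drop the indices $j,\ell$. On $\mathcal B$,
\begin{equation}\label{quad}
|\ps{(\widehat\Gamma-\Gamma)f}f|\le\eta(2+\eta)|f|^2\le\tfrac14|f|^2 .
\end{equation}
Thus $\frac34\Gamma-\frac14\rho\preceq\widehat\Gamma\preceq\frac54\Gamma+\frac14\rho$. By the min-max principle, the $2^\ell$-th eigenvalue of $\widehat\Gamma$ lies in $[\rho/2,3\rho/2]$. Also, \eqref{quad} gives $\frac34|f|^2\le\n f_n^2+\rho\n f^2$ for all $f$.

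If $f\in V_{j,\ell}$, then $\rho\n f^2\le2\n f_n^2$, so $|f|\le2\n f_n$. Then $\n f_\Gamma\ge\n f_n-|f|/10\ge\n f_n/2$, which proves (a). If $f\perp V_{j,\ell}$, then $\n f_n^2\le\frac32\rho\n f^2$, so $|f|\le2\sqrt\rho\,\n f$, which proves (b).

For (c), polarization in \eqref{quad} gives $|\ps{(\Gamma-\widehat\Gamma)f}{f'}|\le3\eta|f||f'|$. Taking $f'\perp V_{j,\ell}$, we obtain
\[
\n{Q(\Gamma-\widehat\Gamma)f}\le6\eta\sqrt\rho\,|f|\qquad\text{for all }f.
\]
The operator $Q$ commutes with $\widehat\Gamma$, and $\n{Q\widehat\Gamma}\le3\rho/2\le v_m/2$. On the range of $\Pi_m$, $\Gamma$ is invertible and $\n{\Gamma^{-1}}\le1/v_m$. Iterating the identity $Qg=Q(\Gamma-\widehat\Gamma)\Gamma^{-1}g+(Q\widehat\Gamma)\,Q\Gamma^{-1}g$ therefore gives
\[
Qg=\sum_{k\ge0}(Q\widehat\Gamma)^k\,Q(\Gamma-\widehat\Gamma)\,\Gamma^{-k-1}g .
\]
This is the classical series solution of a Sylvester equation \citep[Section VII.2]{B97}. Since $|\Gamma^{-k-1}g|\le\sqrt2\,v_m^{-k-1}\n g_\Gamma$, we get $\n{Qg}\le12\sqrt2\,\eta\sqrt\rho\,\n g_\Gamma/v_m$. Now apply (b).
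\end{proof}

\begin{lemma}\label{lem:events}
Assume $(H_{SG})$. Fix $J\subseteq\{1,\dots,p\}$ and $\rho_j>0$ for $j\in J$. Write $d_j=d_j(\rho_j)$ and $\widehat\tau_j=\tr\widehat\Gamma_j$. There are $c,C$, depending only on $K$, such that if $y$ and all the $d_j$ are at most $cn$, the following hold with probability at least $1-C/n$.
\begin{itemize}
\item[(E1)] $|\widehat\tau_j/\tau_j-1|\le1/4$ for all $j$.
\item[(E2)] $\n{Z_j}\le\frac52\sigma\sqrt{y\widehat\tau_j/n}$ for all $j$.
\item[(E3)] $|\ps{Z_j}f|\le C\sigma\sqrt{(d_j+y)/n}\,\n f_{\Gamma+\rho_j}$ for all $j\in J$ and $f\in\Hb_j$.
\item[(E4)] For all $I\subseteq J$ and $\bd\in\bH$,
\[
\big|\n\bd_n-\n\bd_\Gamma\big|\le\frac C{\sqrt n}\Big(\sum_{j\in I}\sqrt{d_j+y}\,\n{\delta_j}_{\Gamma+\rho_j}+\sum_{j\notin I}\sqrt{y\tau_j}\,\n{\delta_j}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be a bounded operator on $\Hb_j$. Expanding in a basis and using $(H_{SG})$, we see that the $\psi_1$-norm of $\n{RX_1^j}^2$ is at most $K^2\E\n{RX_1^j}^2$. Apply Proposition~\ref{prop:bern} with $R$ the identity and with $R_j=(\Gamma_j+\rho_j)^{-1/2}$. A union bound gives (E1) and $\tr(R_j\widehat\Gamma_jR_j)\le\frac54d_j$ for $j\in J$. Inequality \eqref{gnorm}, applied conditionally on the design, gives (E2).

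For (E4), let $\mathcal T$ be the set of $\bd$ for which the parenthesis is at most $1$ for some $I$. Its $\n\cdot_\Gamma$-radius is at most $y^{-1/2}$. For $\bG\sim\mathcal N(0,\Gamma)$, the supremum of $\ps\bG\bd$ on $\mathcal T$ is at most the largest of the variables $\n{G_j}/\sqrt{y\tau_j}$ and $\n{R_jG_j}/\sqrt{d_j+y}$. There are at most $2p$ of them, and each exceeds $1+u/\sqrt y$ with probability at most $e^{-u^2/2}$. So $w(\mathcal T)\le C$, and (E4) follows from Proposition~\ref{prop:dev} with $u=\sqrt y$.

For $c$ small, (E4) implies $\n f_n\le2\n f_{\Gamma+\rho_j}$ on $\Hb_j$, that is, $\n{R_j\widehat\Gamma_jR_j}\le4$. Conditionally on the design, $R_jZ_j$ is Gaussian with covariance $\sigma^2R_j\widehat\Gamma_jR_j/n$. The first inequality in \eqref{gnorm} gives (E3).
\end{proof}

\section{Tail inequalities}

\begin{proposition}[Gaussian concentration; {\citealp[Theorems 5.8 and 10.17]{BLM13}}]\label{prop:gauss}
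Let $u>0$. If $F$ is a $1$-Lipschitz function of a standard Gaussian vector, with median $m$, then $\Pb(F>m+u)\le e^{-u^2/2}$. If $\zeta$ is the almost surely finite supremum of a separable centered Gaussian process with variances at most $1$, then $\Pb(\zeta>\E\zeta+u)\le e^{-u^2/2}$.
\end{proposition}

In particular, let $G$ be a centered Gaussian element of a Hilbert space, with covariance $\Sigma$, and let $y\ge1$. With probability at least $1-e^{-y}$,
\begin{equation}\label{gnorm}
\n G\le\sqrt{\tr\Sigma}+\sqrt{2y\n\Sigma}\le\tfrac52\sqrt{y\tr\Sigma}.
\end{equation}

\begin{proposition}[Bernstein's inequality; {\citealp[Section 2.8]{V18}}]\label{prop:bern}
If $\xi_1,\dots,\xi_n$ are i.i.d., with mean $1$ and $\n{\xi_1}_{\psi_1}\le K^2$, then $\Pb(|n^{-1}\sum_i\xi_i-1|>1/4)\le2e^{-cn}$, where $c>0$ depends only on $K$.
\end{proposition}

\begin{proposition}[Matrix deviation inequality; {\citealp[Theorem 1.4]{LMPV}}]\label{prop:dev}
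Assume $(H_{SG})$. Let $\mathcal T\subseteq\bH$ be deterministic, and $w(\mathcal T)=\E\sup_{\mathbf f\in\mathcal T}\ps\bG{\mathbf f}$ with $\bG\sim\mathcal N(0,\Gamma)$. For a universal $C$ and all $u\ge0$, with probability at least $1-e^{-u^2}$,
\[
\sup_{\mathbf f\in\mathcal T}\big|\n{\mathbf f}_n-\n{\mathbf f}_\Gamma\big|\le\frac{CK^2}{\sqrt n}\Big(w(\mathcal T)+u\sup_{\mathbf f\in\mathcal T}\n{\mathbf f}_\Gamma\Big).
\]
\end{proposition}

The cited theorem is stated for isotropic vectors in finite dimension. It applies to a finite $\mathcal T$ once its span, taken modulo the null space of $\n\cdot_\Gamma$, is given a $\n\cdot_\Gamma$-orthonormal basis. The general case follows by monotone convergence along a countable dense subset of $\mathcal T$, since both seminorms are continuous on $\bH$.

\begin{thebibliography}{99}\small

\bibitem[Abramovich and Lahav(2015)]{AL15} F. Abramovich and T. Lahav. Sparse additive regression on a regular lattice. \emph{J. R. Stat. Soc. B} 77, 2015.

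\bibitem[Bellec et~al.(2018)]{BLT18} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.} 46, 2018.

\bibitem[Bhatia(1997)]{B97} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[Bogdan et~al.(2015)]{Slope} M. Bogdan, E. van den Berg, C. Sabatti, W. Su and E. J. Cand\`es. SLOPE: adaptive variable selection via convex optimization. \emph{Ann. Appl. Stat.} 9, 2015.

\bibitem[Boucheron et~al.(2013)]{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Brunel et~al.(2016)]{BMR16} \'E. Brunel, A. Mas and A. Roche. Non-asymptotic adaptive prediction in functional linear models. \emph{J. Multivariate Anal.} 143, 2016.

\bibitem[Brzyski et~al.(2019)]{GSlope} D. Brzyski, A. Gossmann, W. Su and M. Bogdan. Group SLOPE: adaptive selection of groups of predictors. \emph{J. Amer. Statist. Assoc.} 114, 2019.

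\bibitem[Caponnetto and De Vito(2007)]{CD07} A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.} 7, 2007.

\bibitem[Cardot and Johannes(2010)]{CJ10} H. Cardot and J. Johannes. Thresholding projection estimators in functional linear models. \emph{J. Multivariate Anal.} 101, 2010.

\bibitem[Comte and Johannes(2012)]{CJ12} F. Comte and J. Johannes. Adaptive functional linear regression. \emph{Ann. Statist.} 40, 2012.

\bibitem[Guo et~al.(2023)]{GLH} X. Guo, Y. Li and T. Hsing. Variable selection and minimax prediction in high-dimensional functional linear models. arXiv:2310.14419, 2023.

\bibitem[Guo et~al.(2026)]{GLD} X. Guo, Y. Li and P. Du. Model form identification in high-dimensional functional linear regressions. arXiv:2605.05458, 2026.

\bibitem[Hucker and Wahl(2022)]{HW22} L. Hucker and M. Wahl. A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959, 2022.

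\bibitem[Koltchinskii and Yuan(2008)]{KY08} V. Koltchinskii and M. Yuan. Sparse recovery in large ensembles of kernel machines. \emph{Proceedings of COLT}, 2008.

\bibitem[Koltchinskii and Yuan(2010)]{KY10} V. Koltchinskii and M. Yuan. Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38, 2010.

\bibitem[Liaw et~al.(2016)]{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. arXiv:1603.00897, 2016. Published in \emph{Geometric Aspects of Functional Analysis}, Springer, 2017.

\bibitem[Raskutti et~al.(2012)]{RWY12} G. Raskutti, M. J. Wainwright and B. Yu. Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13, 2012.

\bibitem[Roche(2023)]{R23} A. Roche. Lasso in infinite dimension: application to variable selection in functional multivariate linear regression. \emph{Electron. J. Stat.} 17, 3357--3405, 2023. Results are numbered as in arXiv:1903.12414.

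\bibitem[Suzuki and Sugiyama(2013)]{SS13} T. Suzuki and M. Sugiyama. Fast learning rate of multiple kernel learning: trade-off between sparsity and smoothness. \emph{Ann. Statist.} 41, 2013.

\bibitem[Suzuki et~al.(2011)]{STS11} T. Suzuki, R. Tomioka and M. Sugiyama. Sharp convergence rate and support consistency of multiple kernel learning with sparse and dense regularization. arXiv:1103.5201, 2011.

\bibitem[Tan and Zhang(2019)]{TZ19} Z. Tan and C.-H. Zhang. Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47, 2019.

\bibitem[Vershynin(2018)]{V18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wahl(2018)]{W18} M. Wahl. A note on the prediction error of principal component regression. arXiv:1811.02998, 2018.

\bibitem[Wang et~al.(2022)]{WZYW} D. Wang, Z. Zhao, Y. Yu and R. Willett. Functional linear regression with mixed predictors. \emph{J. Mach. Learn. Res.} 23, 2022.

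\bibitem[Yao and Zhang(2020)]{YZ20} Y. Yao and C.-H. Zhang. Adaptive estimation in high-dimensional additive models with multi-resolution group Lasso. arXiv:2011.06765, 2020.

\end{thebibliography}

\end{document}
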